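\documentclass[aip,cha,reprint]{revtex4-1}

\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\hat{\mathbf{n}}}
\newcommand{\bg}{\hat{\mathbf{g}}}

\begin{document}

\title{Convergence of finite-time barriers to front propagation in
  unsteady fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Burning Lagrangian coherent structures (bLCSs) were introduced by
  Mahoney and Mitchell [Chaos 25, 087404 (2015)] to locate one-way
  barriers to reaction fronts from a finite record of a planar flow.
  Their agreement with burning invariant manifolds (BIMs) has rested on
  numerical evidence.  Here we analyze their long-time limit.  We prove
  that bLCSs converge to the stable BIM of a saddle when its unstable
  manifold has a suitable fold, and that convergence is false in
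  general.  For every positive burning speed, there are incompressible
  flows whose shearless surface stays a fixed distance from an arc of
  the BIM at all long integration times.  We then give a construction
  that needs no fold.  It produces exact fronts in any dimension, for
  arbitrary time-dependence and for anisotropic burning speeds.  If the
  saddle repels more strongly than the trajectories leaving it, these
  fronts converge to the BIM with all derivatives, with an error
  inversely proportional to the normal repulsion.  No method using the
  same data can guarantee a smaller order of error.
\end{abstract}

\maketitle

\begin{quotation}
  A reaction spreading through a stirred liquid often stops along curves
  that cannot be seen in a snapshot of the flow.  When the stirring is
  steady or periodic, these curves can be computed from the indefinite
  repetition of the motion.  Someone following a plankton bloom has only
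  a few days of currents, which never repeat.

  Any method for such data should pass a simple test: as the record
  grows longer, its answer should approach the true barrier.  We show
  that the existing method can fail this test, however slowly the
  reaction spreads.  We identify the cause and describe a method that
  passes, at the fastest rate the data allow.
\end{quotation}

\section{Introduction}

Fronts propagating in flowing fluids are guided by \emph{burning
  invariant manifolds} (BIMs), which block fronts moving in one
direction and let the opposite ones
through~\cite{Mahoney12,Mitchell12}.  BIMs account for frozen fronts in
steady flows~\cite{Frozen15} and have been observed in three
dimensions~\cite{Doan18}.  Their definition, however, involves the flow
over an infinite time.

Mahoney and Mitchell (MM)~\cite{MM15} proposed a finite-time substitute
for planar flows, adapting the variational theory of Farazmand,
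Blazevski, and Haller~\cite{FBH14}.  They showed that fronts of zero
Lagrangian shear are stationary curves of the average shear, and they
defined a \emph{burning Lagrangian coherent structure} (bLCS) as such a
front of locally maximal average repulsion.  In a steady double-vortex
flow, their computed bLCS followed more of the BIM as the integration
time $T$ increased.  Later numerical work treated a stochastic
wind~\cite{Locke16}, and experiments have addressed aperiodic
flows~\cite{Gowen15}.  We know of no proof that bLCSs converge to BIMs,
and of no version of the theory beyond the plane.

More is known for passive advection.  Holland and
Luzzatto~\cite{Holland06} proved that integral curves of the most
contracted direction converge to stable manifolds.  Guzzo and
Lega~\cite{Guzzo14} related the localization of a stable manifold by a
Lyapunov indicator to the stretching along the unstable manifold.  One
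might expect such results to carry over to the shearless fronts of MM.
They do not, because the orientation of a front element feeds back on
its position.

The present paper shows that shearless fronts near a stable BIM are
controlled by the \emph{folds} of the two-dimensional unstable manifold
of its saddle.  This gives a convergence theorem for the MM construction
(Theorem~\ref{thm:fold}), and it leads to flows in which that
construction fails (Theorem~\ref{thm:fail}).  Our main positive result
is a replacement that converges in every dimension and for arbitrary
time-dependence (Theorem~\ref{thm:main}), at an optimal rate
(Theorem~\ref{thm:rate}).

Several ingredients are borrowed.  The contact geometry of wavefronts is
classical~\cite{Arnold89}, as is Shilnikov's boundary-value description
of passage near a saddle~\cite{Shilnikov67,Deng89}.  Maximizing
repulsion over both position and orientation is Haller's
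principle~\cite{Haller11}.  Obtaining a repelling structure by backward
evolution underlies the inclination lemma~\cite{KH95} and the passive
algorithm of Ref.~\cite{Karrasch15}.  The prominence condition used
below is a counterpart for fronts of a condition in Ref.~\cite{Guzzo14}.

The paper is arranged as follows.  Section~\ref{sec:prelim} fixes the
setting.  Sections~\ref{sec:shear} and \ref{sec:shadow} derive the
identities and estimates used throughout, and Sect.~\ref{sec:fold}
applies them to shearless fronts.
Sections~\ref{sec:new}--\ref{sec:prominent} treat the new construction,
its optimality, and its hypothesis.  Section~\ref{sec:test} analyzes a
family of flows that separates the two methods.

\section{Preliminaries}
\label{sec:prelim}

A front element in $d\ge2$ dimensions is a point
$z=(\br,\bn)\in\mathbb{R}^d\times S^{d-1}$, with $\bn$ the burning
direction.  If fronts move with normal speed $H(\br,\bn,t)$, their
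elements obey
\begin{equation}
\dot{\br}=H\bn+\nabla_{\bn}H,\quad
\dot{\bn}=-\nabla H+h\bn,\quad h=\bn\cdot\nabla H .
\label{eq:ode}
\end{equation}
Here $\nabla$ acts on $\br$, and $\nabla_{\bn}$ is the gradient on the
sphere.  The \emph{standard model}, with fluid velocity $\bu(\br,t)$ and
constant burning speed $v_0$, is $H=\bn\cdot\bu+v_0$.  We assume that
$H$ is smooth in $z$ and that each $z$-derivative is continuous in $t$
and bounded on bounded sets, uniformly in $t$.  We also assume that
bounded sets stay bounded over time intervals of bounded length,
uniformly in the starting time.  The flow map from time $0$ to time $T$
is $F$, and a subscript $1$ marks values at time $T$.

A \emph{front} is a $(d-1)$-dimensional surface in phase space on which
\begin{equation}
\alpha=\bn\cdot d\br
\end{equation}
vanishes.  A point of a front is \emph{regular} if the projection to
$\br$-space is an immersion there.  In the standard model, the regular
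parts of an evolving front are one-way barriers, by the no-passing
lemma~\cite{Mitchell12}.

Let $\mathbf{v}$ be the position part of $\nabla F[\bn,0]$.  The
\emph{normal repulsion} is $\rho=\bn_1\cdot\mathbf{v}$.  For $d=2$,
write $\bn=(\sin\theta,-\cos\theta)$ and $\bg=(\cos\theta,\sin\theta)$.
The \emph{Lagrangian shear} is $p=-\bg_1\cdot\mathbf{v}$.  Since fronts
evolve into fronts, the position part of $\nabla F[\bg,0]$ has the form
$\ell\,\bg_1$.  The \emph{shearless surface} of MM is the zero set of
the inner product of these two position vectors,
\begin{equation}
\psi=-\ell\,p .
\label{eq:psi}
\end{equation}
A repelling bLCS is a front in this surface that locally maximizes the
arclength average of $\rho$ among such fronts.  Note that $\psi$ also
vanishes where $\ell=0$, that is, where a flat front comes to a focus at
time $T$.

A \emph{repelling saddle} is a bounded trajectory $z_*(t)$,
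$t\in\mathbb{R}$, with two properties.  Its linearization has an
exponential dichotomy with $d-1$ stable and $d$ unstable directions, and
its normal repulsion $\rho_*=\rho_*(T)$ is at least a constant times
$e^{\mu T}$ for some $\mu>0$.  The SUU burning fixed points of
Ref.~\cite{Mitchell12} are examples.  We use the stable manifold theorem
in the following form~\cite{KH95,Potzsche10}.  The local stable and
unstable manifolds are graphs of a fixed radius, with all derivatives
bounded uniformly in $t$.  The saddle and these graphs persist, and move
only slightly, under uniformly $C^1$-small changes of the vector field.
The stable manifold $W^s(t)$ is the \emph{stable BIM}, and the unstable
manifold is denoted by $W^u(t)$.

Two functions measure the repulsion gained on approaching and on leaving
the saddle.  For $z(0)\in W^s(0)$ and $z(T)\in W^u(T)$, respectively,
they are
\begin{align}
G&=\int_0^\infty[h(z(t),t)-h(z_*(t),t)]\,dt,\\
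Q_T&=\int_{-\infty}^T[h(z(t),t)-h(z_*(t),t)]\,dt .
\end{align}
Both integrals converge exponentially.

\section{Coherent structures at long integration times}

\subsection{Lagrangian shear as a derivative of normal repulsion}
\label{sec:shear}

Consider a variation $(\delta\br,\delta\bn)$ of a trajectory, allowing
also for a change $\delta H$ of the speed function.  Varying the
relation $\bn\cdot\dot{\br}=H$ gives
$\bn\cdot\delta\dot{\br}=\nabla H\cdot\delta\br+\delta H$.  Together
with Eq.~(\ref{eq:ode}), this yields
\begin{equation}
\frac{d}{dt}(\bn\cdot\delta\br)=h\,(\bn\cdot\delta\br)+\delta H .
\label{eq:var}
\end{equation}
For $\delta H=0$, it follows that
\begin{equation}
F^*\alpha=\rho\,\alpha,\qquad \log\rho=\int_0^T h\,dt .
\label{eq:contact}
\end{equation}
Taking the exterior derivative gives
\begin{equation}
F^*d\alpha=d\rho\wedge\alpha+\rho\,d\alpha,\qquad
d\alpha=d\hat n_i\wedge dr_i .
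\label{eq:dalpha}
\end{equation}
Let $\mathbf{e}\perp\bn_1$ and $V=(\nabla F)^{-1}[0,\mathbf{e}]$, so
that $\alpha(V)=0$.  Evaluate Eq.~(\ref{eq:dalpha}) on the pair $V$,
$[\bn,0]$.  The left side is $\mathbf{e}\cdot\mathbf{v}$.  The right
side is $d\rho(V)$, because $d\alpha$ annihilates $[\bn,0]$.  We have
proved the following.

\begin{theorem}
  Regard $\rho$ as a function of the final element $(\br_1,\bn_1)$.
  Then $\mathbf{v}=\rho\,\bn_1+\nabla_{\bn_1}\rho$.  In particular, for
  $d=2$,
  \begin{equation}
  p=-\left.\frac{\partial\rho}{\partial\theta_1}\right|_{\br_1}.
  \label{eq:p}
  \end{equation}
\end{theorem}

Thus zero shear makes the repulsion stationary under a rotation of the
\emph{final} element.  In passive advection this is the same as
stationarity under a rotation of the initial element, since orientation
does not affect position.  For $v_0>0$ the two conditions differ.

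\subsection{Trajectories that shadow a saddle}
\label{sec:shadow}

Choose charts $(\sigma,\omega)\in\mathbb{R}^{d-1}\times\mathbb{R}^d$,
centered on $z_*(t)$, in which the local stable and unstable manifolds
are $\omega=0$ and $\sigma=0$.  The charts and their inverses can be
taken to have derivatives bounded uniformly in $t$.  Fix a small radius
$\delta$ and a transit time $L$.  We label a trajectory that stays near
$z_*$ during $[L,T-L]$ by
\[
s=\sigma(L),\qquad w=\omega(T-L),\qquad |s|,|w|\le\delta ,
\]
and denote its states at times $0$ and $T$ by $z_0(s,w)$ and $z_1(s,w)$.
The set of all $z_0(s,w)$ is the \emph{tube}.  The maps $b(s)=z_0(s,0)$
and $e_T(w)=z_1(0,w)$ parameterize pieces of $W^s(0)$ and $W^u(T)$.  Any
compact piece of the BIM is covered by $b$ once $L$ is large.

For the rest of this section, $f=O(\kappa)$ means that $f$ \emph{and
  each of its derivatives} in $(s,w)$ is bounded by a constant times
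$\kappa$.  Constants may depend on $L$ and on the order of the
derivative, but never on $T$.

\begin{lemma}
  For large $T$, each $(s,w)$ labels exactly one such trajectory, and
  $z_0$ and $z_1$ are embeddings.  The functions $b$, $e_T$, $G$, and
  $Q_T$ are $O(1)$.  There is $\gamma\in(0,\mu]$ such that, with
  $\eta=e^{-\gamma T}$,
  \begin{align}
  z_1(s,w)&=e_T(w)+O(\eta),\label{eq:z1}\\
  \log\rho&=\log\rho_*+G(s)+Q_T(w)+O(\eta),\label{eq:split}\\
  z_0(s,w)&=b(s)+O(1/\rho_*).\label{eq:z0}
  \end{align}
\end{lemma}

To prove this, divide $[L,T-L]$ into $N$ steps of length between $\tau$
and $2\tau$.  Take $\tau$ so large that each linearized step contracts
$\sigma$ and expands $\omega$ by at least a factor of $4$.  For small
$\delta$, the implicit function theorem puts each step in the form
\begin{equation}
\sigma_{i+1}=f_i(\sigma_i,\omega_{i+1}),\qquad
\omega_i=\tilde f_i(\sigma_i,\omega_{i+1})
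\label{eq:cross}
\end{equation}
on the box $|\sigma_i|,|\omega_{i+1}|\le\delta$.  Both maps have
Lipschitz constant at most $1/2$ in the norm
$\max(|\sigma|,|\omega|)$.  Invariance of the two manifolds gives
$f_i(0,\cdot)=0$ and $\tilde f_i(\cdot,0)=0$.

With $\sigma_0=s$ and $\omega_N=w$ given, Eq.~(\ref{eq:cross}) is a
contraction on sequences in the box, in the supremum norm.  It has a
unique solution $x_i(s,w)=(\sigma_i,\omega_i)$.  Repeated
differentiation of the fixed-point equation shows that $x_i=O(1)$,
uniformly in $i$ and $N$.  The labels are smooth functions of either
endpoint of the trajectory, so $z_0$ and $z_1$ are embeddings.
Equation~(\ref{eq:cross}) also gives $|\sigma_i|\le2^{-i}\delta$ and
$|\omega_i|\le2^{i-N}\delta$.  Inserting each bound into the other
recursion and summing a geometric series, we find
\begin{equation}
\begin{aligned}
|x_i(s,w)-x_i(s,0)|&\le C\,2^{i-N},\\
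|x_i(s,w)-x_i(0,w)|&\le C\,2^{-i}.
\end{aligned}
\label{eq:diff}
\end{equation}

The interpolation inequality
$\|f\|_{C^j}^2\le C_j\|f\|_{C^0}\|f\|_{C^{2j}}$ shows that an $O(1)$
function of size at most $\kappa$ is $O(\kappa^{1/2})$.  Hence
$\sigma_N$ and $\omega_0$ are $O(2^{-N/2})$.  This proves
Eq.~(\ref{eq:z1}) and the preliminary estimate $z_0=b+O(\eta)$.

Next let $\phi_i(s,w)$ be the integral of $h$ over the $i$th step.  By
Eq.~(\ref{eq:diff}), the combination
\[
\phi_i(s,w)-\phi_i(s,0)-\phi_i(0,w)+\phi_i(0,0)
\]
has size at most $C\min(2^{-i},2^{i-N})$.  The intervals $[0,L]$ and
$[T-L,T]$ obey the same bound with $i=0$ and $i=N$.  Interpolating each
term and summing gives
\[
\log\rho(s,w)=\log\rho(s,0)+\log\rho(0,w)-\log\rho_*+O(2^{-N/4}).
\]
The differences $\log\rho(s,0)-\log\rho_*$ and
$\log\rho(0,w)-\log\rho_*$ are the integrals $G$ and $Q_T$ truncated to
$[0,T]$.  The steps of these integrals decay geometrically.  By the same
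interpolation, the integrals are $O(1)$ and the omitted tails are
$O(\eta)$.  This proves Eq.~(\ref{eq:split}).

The sharp estimate (\ref{eq:z0}) comes from the contact structure.
Define the one-forms $\lambda_0=z_0^*\alpha$ and $\lambda_1=z_1^*\alpha$.
By Eqs.~(\ref{eq:contact}) and (\ref{eq:split}),
$\lambda_0=\lambda_1/\rho=O(1/\rho_*)$, and so also
$d\lambda_0=O(1/\rho_*)$.  Setting $w=0$ and letting $T\to\infty$ shows
that the BIM is a front.  Now each vector $\xi=\partial z_0/\partial w_j$
satisfies the $2d-1$ linear equations
\[
ds(\xi)=0,\quad \alpha(\xi)=O(1/\rho_*),\quad
d\alpha\Big(\frac{\partial z_0}{\partial s_i},\xi\Big)=O(1/\rho_*).
\]
This system is invertible when $z_0$ is replaced by $b$ in its
coefficients.  Indeed, $d\alpha$ is symplectic on $\ker\alpha$, and the
tangent space of a front is Lagrangian.  A solution of the homogeneous
system is therefore tangent to the BIM, and $ds(\xi)=0$ forces it to
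vanish.  Since $z_0=b+O(\eta)$, the inverse is $O(1)$ for large $T$.
Thus $\xi=O(1/\rho_*)$, and integration from $w=0$ completes the proof.

We record three consequences.  First, with $\beta_T=e_T^*\alpha$,
\begin{equation}
\lambda_1=\beta_T+O(\eta),\qquad |\beta_T|\ge\text{const}>0 .
\label{eq:beta}
\end{equation}
The lower bound holds at $z_*$ because $\alpha$ annihilates the stable
subspace, which makes a uniform angle with the unstable one.  It extends
to $|w|\le\delta$ by continuity, after reducing $\delta$, and to time
$T$ by Eq.~(\ref{eq:contact}).

Second, near a regular point of the BIM, let $\nu$ be the signed
distance from the BIM in $\br$-space.  In the tube,
$\nabla\nu=\bn+O(1/\rho_*)$ by Eq.~(\ref{eq:z0}).  Hence
$\partial\nu/\partial w_j=\lambda_1(\partial_{w_j})/\rho+O(\rho_*^{-2})$.
Integration along the segment from $0$ to $w$ gives
\begin{equation}
\nu=\frac{\zeta_T(w)+O(\eta)}{\rho_*\,e^{G(s)}},\qquad
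\zeta_T(w)=\int_0^w e^{-Q_T}\beta_T .
\label{eq:nu}
\end{equation}

Third, suppose a surface at time $T-L$ is a graph
$\omega=\Omega(\sigma)$ over a ball of fixed radius about $\sigma=0$,
with uniformly bounded derivatives and $|\Omega(0)|\le3\delta/4$.  For
large $T$, the equation $w=\Omega(\sigma_N(s,w))$ is a contraction.  At
time $0$ the surface therefore contains a sheet
\begin{equation}
z_0(s,w(s)),\qquad w(s)=\Omega(0)+O(\eta),\qquad |s|\le\delta .
\label{eq:pull}
\end{equation}

\subsection{The limit of the shearless fronts}
\label{sec:fold}

Let $d=2$.  Carry the vector field $\partial/\partial\theta$ from time
$T$ back to time $T-L$, and call its components $(V^\sigma,V^\omega)$.
The function
\[
c_T(w)=V^\sigma(0,w)
\]
vanishes exactly where $\partial/\partial\theta$ is tangent to $W^u(T)$.
These are the points where the projection of $W^u(T)$ to the plane is
singular, and we call them \emph{folds}.  Put
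$J=\partial\sigma_N/\partial s$, which is $O(\eta)$ and is nonzero
because $z_1$ is an embedding.  For any $f(s,w)$ whose first derivatives
are $O(1)$, the chain rule gives
\begin{align}
J\frac{\partial f}{\partial\theta_1}
&=\big(V^\sigma-V^\omega\cdot\partial_w\sigma_N\big)\,\partial_sf
 +J\,V^\omega\cdot\partial_wf\nonumber\\
&=c_T(w)\,\partial_sf+O(\eta).
\label{eq:chain}
\end{align}
Taking $f=\log\rho$ and using Eq.~(\ref{eq:p}), we obtain
\begin{equation}
-Jp/\rho=c_T(w)\,G'(s)+O(\eta).
\label{eq:key}
\end{equation}
The other factor $\ell$ of $\psi$ vanishes exactly when
$(\nabla F)^{-1}\partial/\partial\theta_1$ is parallel to $[\bg,0]$,
that is, when $\partial\theta_0/\partial\theta_1=0$.  Taking
$f=\theta_0$ shows that this requires $c_T(w)\,\theta_b'(s)=O(\eta)$,
where $\theta_b(s)$ is the orientation of the BIM.

Fix a compact interval $I$ of $s$ on which the BIM is regular and
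neither $G'$ nor $\theta_b'$ vanishes.  Over $I$, both factors of $\psi$
can then vanish only where $c_T$ is exponentially small.

For the converse, suppose that $c_T$, $\beta_T$, and $Q_T$ converge to
limits $c$, $\beta$, and $Q$ along a sequence $T\to\infty$.  Such
sequences exist by the Arzel\`a--Ascoli theorem, with convergence of all
derivatives.  For a fixed point of a steady flow, these objects do not
depend on $T$ at all.  Call $w^0$, with $|w^0|<\delta$, a
\emph{selecting fold} if $c=0$ and $dc\wedge\beta\ne0$ at $w^0$, and if
the restriction of $Q$ to the curve $c=0$ has a strict local maximum
there.

Near a selecting fold, use coordinates $(c_T,\xi)$, where $\xi$ is a
linear coordinate along the tangent to that curve.  By
Eq.~(\ref{eq:key}) and the implicit function theorem, the set $p=0$ is a
graph $c_T=O(\eta)$ over $(s,\xi)$.  A curve in this graph is a front
when $\lambda_1$ vanishes on it.  Since $\beta(\partial_\xi)\ne0$,
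Eq.~(\ref{eq:beta}) reduces this condition to $d\xi/ds=O(\eta)$.  The
graph is thus foliated by shearless fronts that cross all of $I$, with
$w$ constant up to $O(\eta)$ along each.  By Eqs.~(\ref{eq:split}) and
(\ref{eq:z0}), the front labeled by $\xi$ has average repulsion
\[
\rho_*\,\langle e^G\rangle\,[e^{Q(\xi)}+o(1)],
\]
where the brackets denote the arclength average over $I$.  For large
$T$, the maximum over any small fixed interval about $w^0$ is attained
in its interior.  We summarize.

\begin{theorem}
  \label{thm:fold}
  Let $d=2$, and let $I$ be as above.

  (i) Every point of the shearless surface in the tube over $I$
  satisfies $|c_T(w)|\le Ce^{-\gamma T}$.

  (ii) If $w^0$ is a selecting fold, then for large $T$ in the sequence
  there is a front over $I$ with $p=0$ that locally maximizes the
  average repulsion among such fronts.  This bLCS lies within
  $C/\rho_*$ of the BIM in phase space.  Its displacement is given by
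  Eq.~(\ref{eq:nu}) with $w\to w^0$.
\end{theorem}

In the steady standard model with $v_0>0$, a fixed point is never a
fold.  The unstable subspace meets $\ker\alpha$ in an invariant line, so
a fold would make $\partial/\partial\theta$ an eigenvector, whereas
$\partial\dot{\br}/\partial\theta=v_0\bg\ne0$.  A shearless element over
$I$ therefore cannot remain close to the fixed point until time $T$, and
the success of the method depends on the distant parts of $W^u$.  For
$v_0=0$, in contrast, $W^u$ is ruled by $\theta$-lines and $c\equiv0$,
so the obstruction is absent from the passive theory.

\subsection{Barriers as backward wavefronts}
\label{sec:new}

We return to general $d$.  The following construction uses only the data
on $[0,T]$ and a chosen line in $\br$-space.
\begin{enumerate}
\item Find a local maximum $z^0$ of $\rho$ among the elements based on
  the line, varying both position and orientation.  Let
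  $F(z^0)=(\br_1,\bn_1)$.
\item Apply $\nabla F$ to the variations $[0,\delta\bn]$ at $z^0$.  Let
  the columns of $\binom{A}{B}$ be an orthonormal basis of the image.
  The position block $A$ and orientation block $B$ are square matrices
  in a common orthonormal basis of $\bn_1^\perp$.  Choose
  $R\in\{0,1,\dots,d-1\}$ to maximize $|\det(A+RB)|$.
\item Evolve the spherical front
  \[
  \Gamma=\{(\br_1+R(\bn_1-\hat{\mathbf{m}}),\hat{\mathbf{m}}):
  \hat{\mathbf{m}}\in S^{d-1}\}
  \]
  backward to time $0$.
\end{enumerate}
We call the part of $F^{-1}\Gamma$ through $z^0$ a \emph{wavefront
  bLCS}.  It is an exact front at every time, so no integrability
condition arises when $d\ge3$.  Any fixed unit of length may be used in
step~2.

Some hypothesis is needed for a maximum of $\rho$ to locate the BIM.  In
a linear flow, for example, $\rho$ does not depend on position.  We call
the saddle \emph{prominent} if, for some $L$ and $\Delta>0$ and all
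large $T$, there is a compact set $D_T\subset\{|w|\le\delta/2\}$
containing $0$ such that
\begin{equation}
Q_T\le-\Delta\quad\text{on }\partial D_T .
\label{eq:prom}
\end{equation}
Since $Q_T(0)=0$, this says that the saddle is surrounded, within $W^u$,
by trajectories that have accumulated less repulsion.  The property
carries over to all sufficiently large $L$, because $W^u$ contracts in
backward time.  No nondegeneracy of $Q_T$ is assumed.

Suppose the saddle is prominent and the line crosses the BIM
transversely at a regular point $b(s^0)$, with $|s^0|<\delta$.  By
Eq.~(\ref{eq:z0}) and the implicit function theorem, the nearby elements
of the tube based on the line form a graph $s=s^0+O(\eta)$ over $w$.  On
this slice,
\[
\log\rho=\text{const}+Q_T(w)+O(\eta).
\]
By Eq.~(\ref{eq:prom}), the maximum over $D_T$ is attained at an
interior point $w^0$ when $T$ is large.  This point is a local maximum
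$z^0$ as required in step~1, and
\begin{equation}
Q_T(w^0)\ge\max_{D_T}Q_T-C\eta .
\label{eq:max}
\end{equation}

We next show that $\Gamma$ is uniformly transverse to $W^u(T)$.  By
Eq.~(\ref{eq:dalpha}), $d\alpha$ vanishes on the span of $\binom{A}{B}$,
so $A^TB=B^TA$.  Orthonormality then makes $A+iB$ unitary.  The
polynomial $\det(A+RB)$ thus has degree at most $d-1$ and modulus one at
$R=i$.  By Lagrange interpolation, its modulus at the value chosen in
step~2 exceeds a positive constant depending only on $d$.  The tangent
space of $\Gamma$ consists of the vectors $[-R\mathbf{e},\mathbf{e}]$,
and
\[
\det\begin{pmatrix}A&-R\,\mathbb{I}\\ B&\mathbb{I}\end{pmatrix}
=\det(A+RB).
\]
Hence this tangent space and the span of $\binom{A}{B}$ together span
$\ker\alpha$, with a uniform angle between them.

The image of the slice under $F$ is $e_T(w)+O(\eta)$.  Its tangent space
at $F(z^0)$ contains the span of $\binom{A}{B}$.  By
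Eq.~(\ref{eq:beta}), it also contains a unit vector on which $\alpha$ is
bounded away from zero.  So $\Gamma$ is uniformly transverse to this
image, and therefore to $W^u(T)$.

At time $T-L$, then, $\Gamma$ is locally a graph
$\omega=\Omega(\sigma)$ of fixed radius, with bounded derivatives and
$\Omega(0)=w^0+O(\eta)$.  Equation~(\ref{eq:pull}) provides a sheet
$\tilde b(s)=z_0(s,w(s))$ through $z^0$ with $w(s)=w^0+O(\eta)$.
Applying Eqs.~(\ref{eq:split}), (\ref{eq:z0}), and (\ref{eq:max}) to
this sheet gives our main result.

\begin{theorem}
  \label{thm:main}
  Let $z_*$ be a prominent repelling saddle of Eq.~(\ref{eq:ode}), in any
  dimension and with any time-dependence.  Let $b(s)$ parameterize a
  piece of its stable BIM, as large as desired, and let a line cross
  this piece transversely at a regular interior point.  For every large
  $T$, $\rho$ has a local maximum over the line whose wavefront bLCS
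  contains a sheet $\tilde b(s)$ with
  \begin{equation}
  \|\tilde b-b\|_{C^j}\le\frac{C_j}{\rho_*(T)}\qquad\text{for every }j .
  \label{eq:conv}
  \end{equation}
  The sheet is also maximally repelling at each of its points, up to an
  exponentially small relative error:
  \[
  \rho(\tilde b(s))\ge(1-Ce^{-\gamma T})\max_{w\in D_T}\rho(z_0(s,w)).
  \]
\end{theorem}

Convergence takes place in phase space, so the piece $b$ may contain
cusps.  Prominence was used only to place a maximum in the tube.
Equation~(\ref{eq:conv}) holds for any starting element on the slice
with $|w|\le\delta/2$.  The substitution $H(z,t)\to-H(z,-t)$ gives the
corresponding theorem for attracting barriers and unstable BIMs.

\subsection{The best possible rate}

Add a spatially uniform gust $\varepsilon\chi(t-T)\,\bn_*(t)$ to the
fluid velocity, where $\bn_*$ is the orientation of the saddle, and
$\chi\ge0$ is a smooth function of unit integral supported in $[0,1]$.
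This adds $\varepsilon\chi\,\bn\cdot\bn_*$ to $H$.  It changes neither
the data on $[0,T]$ nor the local stable manifold after time $T+1$.

Evolved back to time $T-L$, that manifold is a graph
$\omega=\Omega_\varepsilon(\sigma)$, with $\Omega_0=0$ and with
derivatives in $(\sigma,\varepsilon)$ bounded uniformly in $T$.
Differentiate the trajectory through $(0,\Omega_\varepsilon(0))$ with
respect to $\varepsilon$ at $\varepsilon=0$.  The resulting variation
has $\bn\cdot\delta\br=0$ at time $T+1$, because it is tangent to the
BIM there.  Equation~(\ref{eq:var}), with $\delta H=\chi$, then gives
\[
\beta_T\big(\partial_\varepsilon\Omega_\varepsilon(0)\big)
=-\int_T^{T+1}\chi(t-T)\,\frac{\rho_*(T)}{\rho_*(t)}\,dt .
\]
The right side is bounded away from zero uniformly in $T$.  Hence
$|\zeta_T(\Omega_\varepsilon(0))|$ is at least a constant times
$\varepsilon$ for small $\varepsilon>0$.  Equations~(\ref{eq:pull}) and
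(\ref{eq:nu}) convert this into a displacement at time $0$.

\begin{theorem}
  \label{thm:rate}
  Near any regular point of the stable BIM of a repelling saddle, there
  is $\kappa>0$ with the following property.  For each small
  $\varepsilon>0$ and all large $T$, a gust of strength $\varepsilon$
  acting after time $T$ displaces that sheet of the BIM at time $0$ by at
  least $\kappa\varepsilon/\rho_*(T)$.  Consequently, any estimate of
  the sheet from the data on $[0,T]$ errs by at least
  $\kappa\varepsilon/(2\rho_*(T))$ for one of the two flows.
\end{theorem}

\subsection{Flows with a prominent saddle}
\label{sec:prominent}

The following criteria make Theorem~\ref{thm:main} applicable.

\begin{lemma}
  \label{lem:prom}
  Let $z_*$ be a repelling saddle fixed point of a steady flow, with
  $h(z_*)=\mu$.  It is prominent if either of the following holds.

  (a) We have $h<\mu$ on a punctured neighborhood of $z_*$ in $W^u$.

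  (b) The function $H$ is bounded, and each nonconstant trajectory in
  $W^u\cap\{H=0\}$ enters an open set on which $\rho\le Ce^{\mu'T}$ for
  all $T\ge0$, with $0\le\mu'<\mu$.

  Prominence persists under all sufficiently $C^2$-small changes of $H$,
  whatever their time-dependence.
\end{lemma}

In case (a), $Q<0$ on the boundary of a small disk about $z_*$ in $W^u$.
For case (b), take $D=\{|w|\le\delta/2\}$.  On its boundary,
\[
Q(w)=\log\rho^{(L)}(0,w)-\mu L+q(w),
\]
where $\rho^{(L)}(0,w)$ is the repulsion over a time $L$ starting from
the chart point $(0,w)$, and $q$ is bounded independently of $L$.  By
compactness, there is $\kappa>0$ such that all boundary points with
$|H|\le\kappa$ reach one of finitely many of the stated open sets within
a bounded time.  For these points, $\rho^{(L)}\le C'e^{\mu'L}$.  In a
steady flow, Eq.~(\ref{eq:ode}) gives $\dot H=hH$, so that $\rho$ is the
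ratio of the final to the initial value of $H$.  The remaining boundary
points therefore have $\rho^{(L)}\le\sup|H|/\kappa$.  Thus
$Q\to-\infty$ uniformly on $\partial D$ as $L\to\infty$.

Finally, a small change of $H$ moves the saddle and its local unstable
manifold only slightly, uniformly in time.  The integral $Q_T$ has a
uniformly exponential tail, and any finite part of it depends
continuously on the flow.  Hence Eq.~(\ref{eq:prom}) survives with
$\Delta/2$ in place of $\Delta$, which completes the proof.

For $d=2$, criterion (b) concerns just two trajectories, since
$dH=\mu\alpha$ at $z_*$.  They are sliding fronts in the sense of
Ref.~\cite{Frozen15}.  The criterion holds if both end on hyperbolic
sinks or hyperbolic attracting cycles, near which $\nabla F$ stays
bounded.

Criterion (a) applies to the vortex array
$\bu=(\sin x\cos y,-\cos x\sin y)$.  There
$h=(\hat n_x^2-\hat n_y^2)\cos x\cos y$, which for $v_0=0$ has a strict
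maximum at the saddle $\br=0$, $\bn=(1,0)$.  Theorem~\ref{thm:main}
therefore covers this array for all small burning speeds and all weak
aperiodic forcings.

\section{A test case}
\label{sec:test}

\subsection{A bent saddle flow}

Theorem~\ref{thm:fold}(i) says nothing about elements that leave the
saddle long before time $T$.  We now treat a family of flows in which
these too can be controlled.  In the standard model with $v_0>0$, take
\begin{equation}
\bu=(x-y^2/2,\,-y)+\bu'(x,y,t).
\label{eq:flow}
\end{equation}
The first term is incompressible.  The perturbation $\bu'$ vanishes
outside the strip $|y|\le v_0/2$ and has spatial $C^2$ norm at most
$\varepsilon$.  Its time-dependence is arbitrary.

Write $\bn=(1,m)/\sqrt{1+m^2}$.  For $\bu'=0$, Eq.~(\ref{eq:ode})
becomes
\begin{equation}
\begin{aligned}
\dot x&=x-y^2/2+v_0(1+m^2)^{-1/2},\\
\dot y&=-y+v_0m(1+m^2)^{-1/2},\\
\dot m&=2m+y .
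\end{aligned}
\label{eq:ex}
\end{equation}
The fixed point $(-v_0,0,0)$ is a repelling saddle with eigenvalues
$-a$, $1$, and $1+a$, where $a=(\sqrt{9+4v_0}-1)/2$.  The quadrants
$ym\ge0$ are forward invariant, and $|m|\to\infty$ in them except at
$y=m=0$.  Hence $m\ne0$ on the stable BIM away from the fixed point.
Fix a compact arc $\mathcal{B}$ of this BIM that omits the fixed point.

\subsection{The shearless surface misses the BIM}

Describe a variation by $Y=\delta y$, $Z=\delta m$, and
$P=\delta x+m\,\delta y$.  Its tangential displacement is
\[
\bg\cdot\delta\br=\frac{(1+m^2)Y-mP}{\sqrt{1+m^2}} .
\]
Up to nonzero factors, the initial variations $[\bg,0]$ and $[\bn,0]$
are $(Y,Z,P)=(1,0,0)$ and $(1,0,m_0+1/m_0)$.  Both are bounded near
$\mathcal{B}$.  By Eq.~(\ref{eq:psi}), $\psi\ne0$ will follow if both
satisfy
\begin{equation}
|P|<Y\sqrt{1+m^2}
\label{eq:goal}
\end{equation}
at time $T$.  For $\bu'=0$, the variational equations are
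\begin{equation}
\dot Y=-Y+kZ,\qquad \dot Z=Y+2Z,\qquad \dot P=P,
\label{eq:lin}
\end{equation}
with $k=v_0(1+m^2)^{-3/2}$.  As long as $m$ is bounded, the perturbation
changes their coefficients by at most $C\varepsilon$, and the last
equation still involves only $P$, by Eq.~(\ref{eq:var}).

We first control the trajectory.  Choose $\bar y\ge2v_0$ larger than
$|y|$ near $\mathcal{B}$, so that $|y|\le\bar y$ at all later times.
Choose $M\ge\max(2,\bar y)$ larger than $|m|$ on the unperturbed forward
orbits of $\mathcal{B}$.  Let $t_e\le\infty$ be the first time at which
$|m|=M$.  From then on, Eq.~(\ref{eq:ex}) gives
\begin{equation}
\frac{d|m|}{dt}\ge2|m|-\bar y,\qquad
\frac{d\tilde y}{dt}\ge-\tilde y+0.89\,v_0,
\label{eq:escape}
\end{equation}
where $\tilde y=y\,\mathrm{sgn}\,m$.  Thus $\tilde y>0.8v_0$ and $|m|>M$
after a fixed delay $\tau_e$, during which $|m|$ stays bounded.

For small $\varepsilon$, continuity over this fixed delay gives
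$\tilde y\ge0.7v_0$ and $|m|\ge M$ at $t'=t_e+\tau_e$.  It also gives
$|m|\le M'$ on $[0,t']$, for a fixed $M'$.  By Eq.~(\ref{eq:escape}),
the element never returns to the strip after $t'$.  It then obeys the
unperturbed equations, and
\begin{equation}
|m(t)|\ge(M-\bar y/2)\,e^{2(t-t')}\ge e^{2(t-t')} .
\label{eq:m}
\end{equation}

Next consider the variation up to time $t'$, where $k$ lies between a
constant $k_0>0$ and $v_0$.  Assume $t_e>1$.  At $t=1$, for small
$\varepsilon$, Eq.~(\ref{eq:lin}) places $Y$ and $Z$ between positive
constants and gives $|P|\le C_1Z$.  Choose $q_->0$ so small and $q_+$ so
large that $q=Y/Z$ lies between them at $t=1$, and
\[
k_0-3q_--q_-^2>0>v_0-3q_+-q_+^2 .
\]
While $q_-\le q\le q_+$ and $|P|\le2C_1Z$, we have
\[
\dot q=k-3q-q^2,\qquad \dot Z/Z=2+q,\qquad \dot P=P,
\]
where the three rates hold up to errors of at most $C\varepsilon$.  For
small $\varepsilon$, then, $q$ cannot leave $[q_-,q_+]$, and $|P|/Z$
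decays at a rate of at least $1/2$.  Consequently $Y,Z>0$ and
\begin{equation}
|P|/Y\le C_2\,e^{-t/2}\qquad(1\le t\le t'),
\label{eq:decay}
\end{equation}
with $C_2$ independent of $t_e$ and $\varepsilon$.

After time $t'$, Eq.~(\ref{eq:lin}) holds exactly.  It keeps $Y$ and $Z$
positive, and it gives $Y\ge Y(t')e^{-(t-t')}$ and $P=P(t')e^{t-t'}$.
Combining these with Eq.~(\ref{eq:m}),
\[
\frac{|P|}{Y\sqrt{1+m^2}}\le\frac{|P(t')|}{Y(t')}\le C_2\,e^{-t'/2}
\qquad(t\ge t').
\]
Now choose $T_0>1$ with $C_2e^{-T_0/2}<1$.  By continuous dependence,
$t_e\ge T_0$ for all initial points in a small neighborhood of
$\mathcal{B}$ and all small $\varepsilon$.  Equation~(\ref{eq:goal})
then holds for every $T\ge T_0$, which proves the following.

\begin{theorem}
  \label{thm:fail}
  For every $v_0>0$ and every arc $\mathcal{B}$ as above, there are
  $T_0,\varepsilon>0$ and a phase-space neighborhood $U$ of
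  $\mathcal{B}$ such that $\psi\ne0$ throughout $U$, for all $T\ge T_0$
  and all flows (\ref{eq:flow}).  The stable BIM of each such flow passes
  through $U$, but no shearless front does.
\end{theorem}

\subsection{Comparison of the two constructions}

The failure is caused by the burning.  For $v_0=0$ and $\bu'=0$, we have
$m(T)=e^{2T}[m_0+y_0(1-e^{-3T})/3]$, and the equation $p=0$ reads
\[
\frac{e^{2T}m(T)}{1+m(T)^2}=\frac{m_0}{1+m_0^2}.
\]
It has a branch $m_0=-y_0/3+O(e^{-3T})$.  The shearless curves on this
branch converge to the parabolas $x=y^2/6+\text{const}$, among which is
the separatrix.  The limits $v_0\to0$ and $T\to\infty$ thus do not
commute.

Now let $v_0>0$ and $X=x+v_0$.  Take $\bu'$ to have the streamfunction
$-\varepsilon'X^3y$ near the fixed point, cut off inside the strip, with
$\varepsilon'>0$ small.  The linearization is unchanged, and
\[
h=1-2m^2-my-3\varepsilon'X^2+\text{higher-order terms}.
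\]
On the unstable subspace, $y=v_0m/(2+a)$, so the quadratic part is
negative definite.  By Lemma~\ref{lem:prom}(a) the saddle is prominent,
and it remains so under further small unsteady perturbations supported
in the strip.  For all of these flows, the wavefront bLCS converges to
the BIM at the optimal rate, while the shearless surface avoids $U$.

\section{Conclusion}

We have shown that the convergence of shearless bLCSs depends on folds
of the unstable manifold, and that it can fail robustly at any positive
burning speed.  A backward wavefront through a maximum of the normal
repulsion needs no fold.  It converges to the BIM of any prominent
saddle, in any dimension and for any time-dependence, at the best rate
that finite-time data permit.

The results assume uniform hyperbolicity, and their constants are not
explicit.  The flow of Sect.~\ref{sec:test} is unbounded.  It does not
contradict the computations of MM, and we have not determined whether
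their double vortex has a selecting fold.  A numerical comparison of the
two constructions at moderate $T$ remains to be made.

\end{document}
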